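\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Lozenge tilings and sparse polynomials]{Lozenge tilings and the order of vanishing of sparse polynomials on a line}
\author{Claude}
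\date{Autonomous unpublished manuscript}

\begin{abstract}
Haj\'os bounded the multiplicity of a nonzero root of a polynomial with $t$ terms by $t-1$. We consider the corresponding problem for the restriction of a bivariate polynomial with $t$ terms to a line, that is, for a sum of $t$ products $X^{\alpha}(1+X)^{\beta}$. Chattopadhyay, Grenet, Koiran, Portier, and Strozecki proved that cancellation raises the order of such a sum at the origin by at most $\binom{t}{2}$. They found examples in which it rises by $2t-3$ and left the gap open. We show that $2t-3$ is the exact answer, even for the total cancellation at $0$, $-1$, and $\infty$. The proof encloses the terms in punctures of even side length, which forces all lozenge tilings of the resulting triangular region to have the same sign. It yields a linear gap theorem for the linear factors of lacunary polynomials, and a linear degree bound for sparse multiples of the equation of a Harnack curve. We also prove that a non-real root of a real sum of this kind has multiplicity at most $t-1$, which is again optimal.
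\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A polynomial with few terms can have a large degree, but its nonzero roots cannot have a large multiplicity. Haj\'os \cite{Ha} showed that, in characteristic zero, such a multiplicity is at most $t-1$ if there are $t$ terms. Now take a polynomial in two variables with $t$ terms, and restrict it to a line that misses the origin and is not parallel to an axis. After rescaling, the result is
\begin{equation}\label{eq:F}
    F = \sum_{j=1}^{t} c_j X^{\alpha_j}(1+X)^{\beta_j}.
\end{equation}
Once expanded, $F$ may have arbitrarily many terms, so Haj\'os's lemma no longer applies. The roots $0$ and $-1$ are special because the summands themselves vanish there. At these points one asks by how much the order of $F$ can exceed the least order of a summand.

This question was raised by Chattopadhyay, Grenet, Koiran, Portier, and Strozecki \cite{CGKPS}, whose algorithm for finding the linear factors of a lacunary polynomial rests on it. Assuming that the summands are linearly independent, they used Wronskians to prove
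\[
    \ord_0 F \leq \min_j \alpha_j + \binom{t}{2}.
\]
They also gave examples with $\ord_0 F = \min_j \alpha_j + 2t-3$, and they left open where the truth lies between these two bounds (see \cite[Section~2.3]{CGKPS}). We know of no later improvement of either bound.

In this work we close the gap. If $t \geq 2$ and no subsum of \eqref{eq:F} vanishes, then (see Theorem~\ref{thm:main})
\[
    \big(\ord_0 F - \min_j \alpha_j\big) + \big(\ord_{-1} F - \min_j \beta_j\big) + \big(\max_j(\alpha_j+\beta_j) - \deg F\big) \leq 2t-3.
\]
Thus the examples in \cite{CGKPS} are extremal for every $t$. As a consequence, the quadratic gap theorem of that paper becomes linear (Corollary~\ref{cor:gap}).

We then turn to the other roots of $F$. For these, too, Wronskians give bounds that are quadratic in $t$ (see \cite[Section~2.2]{CGKPS} and \cite{KS}, and compare \cite{Mo} for trinomial curves). If $F$ has real coefficients, then Avenda\~no \cite{Av} bounded the multiplicity of a real root other than $0$ and $-1$ by $2t-2$. We show that a non-real root has multiplicity at most $t-1$, exactly as in Haj\'os's lemma (Theorem~\ref{thm:nonreal}).
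\smallskip

A second motivation comes from unit equations over function fields. Let $\chi$ be minus the Euler characteristic of a punctured curve, and assume $\chi>0$. Brownawell and Masser \cite{BM} and Voloch \cite{Vo} bounded the height of a minimal vanishing sum of $n$ units on this curve by $\binom{n-1}{2}\chi$. Zannier \cite{Za} bounded the total cancellation at the punctures in a sum of $t$ units by $\binom{t}{2}\chi$. Browkin and Brzezi\'nski \cite{BB} proposed $2n-5$ in place of $\binom{n-1}{2}$ for sums of polynomials. For the line with three punctures and real coefficients, this bound is a theorem of Lebl and Peters \cite{LP}, which extends work of D'Angelo, Kos, and Riehl \cite{DKR} on proper maps between balls. Their theorem concerns the case where $F$ is itself a single product, and it is the closest earlier result to ours. Theorem~\ref{thm:main} allows an arbitrary $F$, and so it gives the optimal constant in Zannier's inequality for three punctures. Moreover, we obtain the bound $2n-5$ for sums of monomials on a Harnack curve of any degree, without the factor $\chi$ (Theorem~\ref{thm:harnack}).
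\smallskip

Our method comes from the work of Cook and Nagel \cite{CN} on the weak Lefschetz property. They view monomials in $x,y,z$ as punctures of a triangle, and they decide linear independence modulo $x+y+z$ by a signed count of lozenge tilings. This count can vanish. However, they show that all tilings have the same sign if the floating punctures have even side lengths. A term of $F$ is a puncture of side length one, so this result does not apply to it directly. The additional step taken here is to enlarge each term to a puncture of side length two, and to merge crowded punctures without increasing the total side length. The enlargement accounts for the factor $2$ in our bounds, and the examples show that nothing is lost by it.

Section~\ref{sec:dictionary} translates sums of the form \eqref{eq:F} into the language of punctures. In Section~\ref{sec:paths} we prove the independence criterion (Theorem~\ref{thm:direct}) and describe the merging procedure. The bound $2t-3$ and the gap theorem follow in Section~\ref{sec:cancel}. Non-real roots are treated in Section~\ref{sec:nonreal}, where a count of sign changes takes the place of the determinant, and Harnack curves in Section~\ref{sec:harnack}. Section~\ref{sec:open} lists the cases that our arguments do not reach.

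\section{Sparse polynomials and punctured triangles}\label{sec:dictionary}

In this section we fix notation and recall the correspondence of \cite{CN} between monomials and punctures. Throughout, $K$ is a field of characteristic zero.

\subsection{Monomials on a line}\label{sub:line}

Let $S = K[x,y,z]/(x+y+z)$. The substitution
\[
    (x,y,z) = (X,\,1,\,-1-X)
\]
identifies the graded component $[S]_d$ with the space of polynomials in $X$ of degree at most $d$. It sends $x^a y^b z^c$ to $(-1)^c X^a(1+X)^c$. If $f \neq 0$ corresponds to $F$, then the multiplicities of $x$, $z$, and $y$ as factors of $f$ in $S$ are $\ord_0 F$, $\ord_{-1}F$, and $d - \deg F$, respectively.

\subsection{Punctures}

Let $M_d$ be the set of monomials of degree $d$ in $x,y,z$. They label the upward-pointing unit triangles in a triangle of side length $d+1$. The downward-pointing unit triangles are labelled by $M_{d-1}$, in such a way that $n$ is adjacent to $nx$, $ny$, and $nz$. A \emph{row} of $M_d$ consists of all monomials with a given exponent of $z$, ordered by their exponent of $x$. A row is \emph{higher} than another if its exponent of $z$ is larger. The lowest row is denoted by $E$.

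For a monomial $g$ of degree at most $d$, the \emph{puncture} $P(g)$ is the set of multiples of $g$ in $M_d$. Its \emph{side length} is $s(P(g)) = d+1-\deg g$. Its \emph{base} consists of the $s(P(g))$ monomials $g x^i y^j$ of degree $d$, which are consecutive in their row. We call $P(g)$ \emph{floating} if $xyz$ divides $g$, and a \emph{boundary puncture} otherwise. (This notion of floating is slightly broader than the one in \cite{CN}.) A puncture is \emph{good} if it is a boundary puncture or has even side length. If $P(g)$ is not good, then $P(g/z)$ is good, and its side length is larger by one.

The \emph{hull} of punctures $P(g_1),\ldots,P(g_r)$ is $P(\gcd(g_1,\ldots,g_r))$. It is the smallest puncture containing all of them. The hull $P \vee Q$ of $P = P(g)$ and $Q = P(h)$ satisfies
\begin{equation}\label{eq:hull}
    s(P \vee Q) = s(P) + s(Q) - \big(d+1-\deg \lcm(g,h)\big).
\end{equation}
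If $P$ and $Q$ meet, then $P \cap Q = P(\lcm(g,h))$, and the last term is $s(P \cap Q)$.

\begin{definition}
A family of punctures is \emph{spread out} if, for each non-empty subfamily, the sum of the side lengths is at most the side length of the hull.
\end{definition}

By \eqref{eq:hull}, the members of such a family are pairwise disjoint. The defining inequality extends to parts of punctures.

\begin{lemma}\label{lem:parts}
Let $P_1,\ldots,P_r$ be a spread out family, and let $Q$ be a puncture that meets each $P_j$. Then $\sum_j s(P_j \cap Q) \leq s(Q)$.
\end{lemma}
\begin{proof}
For every puncture $Q' \supset Q$, Equation~\eqref{eq:hull} gives
\[
    s(Q' \vee P_j) \leq s(Q') + s(P_j) - s(P_j \cap Q).
\]
Adjoining $P_1,\ldots,P_r$ to $Q$ one at a time, we obtain
\[
    \sum_j s(P_j) \leq s(Q \vee P_1 \vee \cdots \vee P_r) \leq s(Q) + \sum_j \big(s(P_j) - s(P_j \cap Q)\big). \qedhere
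\]
\end{proof}

\subsection{Weighted relations}

For use in Section~\ref{sec:harnack}, we allow weights. A \emph{weighting} assigns positive real numbers $w(n,x)$, $w(n,y)$, $w(n,z)$ to each $n \in M_{d-1}$. It is \emph{standard} if all weights equal one. For any other weighting we take $K = \CC$. Let $V$ be the quotient of the vector space with basis $M_d$ by the relations
\begin{equation}\label{eq:rho}
    \rho(n) = w(n,x)\, nx + w(n,y)\, ny + w(n,z)\, nz, \qquad n \in M_{d-1}.
\end{equation}
Write $U(P) \subset V$ for the span of a puncture $P$. For the standard weighting we have $V = [S]_d$, and $U(P(g))$ consists of the multiples of $g$ in $[S]_d$.

A \emph{lattice path} in $M_d$ uses steps $nz \to nx$ and $nz \to ny$. These steps have weights $w(n,x)/w(n,z)$ and $w(n,y)/w(n,z)$, and the weight of a path is the product of the weights of its steps. For $m \in M_d$ and $e \in E$, let $N(m,e)$ be the total weight of the paths from $m$ to $e$.

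\begin{lemma}\label{lem:V}
For every weighting, the following statements hold.
\begin{enumerate}
    \item The row $E$ is a basis of $V$, and $m = (-1)^c \sum_{e \in E} N(m,e)\, e$ if $z$ has exponent $c$ in $m$. In particular, no monomial is zero in $V$.
    \item For each puncture $P$, the space $U(P)$ is spanned by the base of $P$.
    \item Suppose $\sum_j c_j m_j$, with $m_j \in M_d$ and all $c_j \neq 0$, lies in the span of the monomials divisible by $x$. Then the number of indices $j$ with $x \nmid m_j$ is not equal to one. The same is true for $y$ and for $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each monomial $nz$ is the highest term of exactly one relation, namely $\rho(n)$, and this relation expresses it through the row below. Iterating gives (1), and iterating inside $P$ gives (2). For (3), divide $V$ by the span of the multiples of $x$. The quotient is generated by the monomials $y^i z^{d-i}$, subject to the relations $w(n,y)\,ny + w(n,z)\,nz$ with $x \nmid n$. Hence it is one-dimensional, and each generator is nonzero in it.
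\end{proof}

\section{Lattice paths and even punctures}\label{sec:paths}

We now establish our criterion for linear independence. In the first two subsections, $P_1,\ldots,P_r$ is a spread out family, $B_j$ is the base of $P_j$, and $A = B_1 \cup \cdots \cup B_r$. A \emph{routing} is a family of pairwise disjoint lattice paths, one from each element of $A$ to $E$. Paths of length zero are allowed.

Routings are the usual encoding of lozenge tilings. A step $nz \to m$ is drawn as the lozenge formed by $n$ and $m$, and every other downward-pointing triangle $n$ is paired with $nz$. Outside the punctures, this tiles everything except the elements of $E$ at which no path ends. We argue with the paths.

\subsection{Existence of a tiling}

\begin{proposition}\label{prop:exist}
Every spread out family admits a routing.
\end{proposition}
\begin{proof}
Let $Q$ be a puncture. If $Q$ meets $B_j$, then $B_j \cap Q$ is the base of $P_j \cap Q$. Thus Lemma~\ref{lem:parts} gives
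\begin{equation}\label{eq:hall}
    |A \cap Q| \leq s(Q).
\end{equation}

By Menger's theorem, it suffices to show $|C| \geq |A|$ for every set $C \subset M_d$ that meets all lattice paths from $A$ to $E$. Regard the elements of $C$ as punctures of side length one. As long as two of the punctures, say $P(g)$ and $P(h)$, satisfy $\deg\lcm(g,h) \leq d+1$, replace them by their hull. By \eqref{eq:hull}, this does not increase the total side length. We arrive at punctures $Q_i = P(h_i)$ whose union $Y$ contains $C$, with $\sum_i s(Q_i) \leq |C|$ and $\deg \lcm(h_i,h_k) \geq d+2$ for $i \neq k$.

Suppose $nx \in Q_i$ and $ny \in Q_k$. Then $h_i$ and $h_k$ divide $nxy$, which has degree $d+1$, so $i = k$. Hence $h_i$ divides $n$, and $nz \in Y$. It follows that from each monomial outside $Y \cup E$ there is a step that stays outside $Y$. Consequently, each monomial outside $Y$ is joined to $E$ by a path avoiding $C$. This forces $A \subset Y$, and \eqref{eq:hall} gives $|A| \leq \sum_i s(Q_i) \leq |C|$.
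\end{proof}

\subsection{The sign of a tiling}

List the elements of $A$ row by row, starting with the highest row and using the given order within each row. A routing with set of end points $E' \subset E$ determines a bijection $A \to E'$ of ordered sets, and thus a sign.

\begin{proposition}\label{prop:sign}
If all punctures $P_j$ are good, then any two routings with the same set of end points have the same sign.
\end{proposition}
\begin{proof}
A step raises the exponent of $x$ by $0$ or $1$. Hence two disjoint paths keep their order in all rows that both of them visit. In particular, two elements of $A$ in the same row do not form an inversion. If $a \in A$ lies in a higher row than $a' \in A$, then they form an inversion exactly when the path from $a$ crosses the row of $a'$ after $a'$.

The base $B_j$ is an interval in its row, and no path from a higher row meets it. Let $\nu_j$ be the number of paths from higher rows that cross this row after $B_j$. Then the number of inversions is $\sum_j s(P_j)\,\nu_j$.

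The punctures of even side length contribute even numbers. Let $P_j = P(g)$ be a boundary puncture. If $x \nmid g$, then $B_j$ is at the beginning of its row, and $\nu_j$ is the number of elements of $A$ in higher rows. If $y \nmid g$, then $B_j$ is at the end of its row, and $\nu_j = 0$. If $z \nmid g$, then $B_j \subset E$, and $\nu_j$ is the number of elements of $E' \setminus A$ after $B_j$. In each case $\nu_j$ depends only on $A$ and $E'$.
\end{proof}

\begin{theorem}\label{thm:direct}
If $P_1,\ldots,P_r$ is a spread out family of good punctures, then the sum $U(P_1) + \cdots + U(P_r)$ is direct.
\end{theorem}
\begin{proof}
Choose a routing by Proposition~\ref{prop:exist}, and let $E'$ be its set of end points. By the Lindstr\"om--Gessel--Viennot lemma \cite{Li, GV}, the determinant of $(N(a,e))_{a \in A,\, e \in E'}$ is the sum of the signed weights of all routings that end in $E'$. The weights are positive, and the signs agree by Proposition~\ref{prop:sign}. Thus the determinant is a nonzero real number, and it is an integer for the standard weighting. Now Lemma~\ref{lem:V}(1) shows that $A$ is linearly independent in $V$, and Lemma~\ref{lem:V}(2) completes the proof.
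\end{proof}

The parity assumption cannot be omitted.

\begin{example}
For $d = 3$, the four punctures $\{x^3\}$, $\{y^3\}$, $\{z^3\}$, and $\{xyz\}$ are spread out. The last one is not good, and indeed $x^3+y^3+z^3 = 3xyz$ in $S$.
\end{example}

\begin{remark}
The two propositions above adapt known results to our setting. For balanced regions, the tileability criterion is \cite[Theorem~3.2]{CN}, and for unit punctures it is due to Ardila and Billey \cite{AB}, from whom we borrow the term ``spread out''. The equality of signs for even floating punctures is \cite[Proposition~6.13]{CN}, where it is also traced back to Kasteleyn's method. We included proofs because we need unbalanced regions and weights. A similar parity condition occurs in the theorem of Atkinson and Sharma \cite{AS} on Birkhoff interpolation.
\end{remark}

\subsection{Merging punctures}

An arbitrary family of good punctures can be covered by one to which Theorem~\ref{thm:direct} applies, at no cost in side length.

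\begin{lemma}\label{lem:merge}
Let $P_1,\ldots,P_r$ be any good punctures, with repetitions allowed. Then there are a partition of $\{1,\ldots,r\}$ into non-empty sets $J_1,\ldots,J_p$ and a spread out family of good punctures $Q_1,\ldots,Q_p$ such that, for each $i$,
\[
    \bigcup_{j \in J_i} P_j \subset Q_i \qquad \text{and} \qquad s(Q_i) \leq \sum_{j \in J_i} s(P_j).
\]
Moreover, the inequality is strict if $p = 1$, $r \geq 2$, and some $P_j$ is a boundary puncture.
\end{lemma}
\begin{proof}
Start with the partition into singletons. If the current family is not spread out, then the hull $H$ of some subfamily has a side length smaller than the total side length of that subfamily. Such a subfamily has at least two members. Replace it by $H$ if $H$ is good, and otherwise by a good puncture of side length $s(H)+1$ containing $H$. Unite the corresponding index sets. The two displayed properties are preserved and the number of punctures drops, so the process terminates.

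Under the additional assumptions, the last step merges the whole current family. Its hull contains a boundary puncture, so it is a boundary puncture itself. Hence it is not enlarged, and the total side length drops.
\end{proof}

\section{Cancellation at the three special points}\label{sec:cancel}

In this section we prove the bound $2t-3$ and apply it to lacunary polynomials.

\subsection{Minimal relations}

The results of this subsection hold for every weighting.

\begin{proposition}\label{prop:relation}
Let $P_1,\ldots,P_r$ be $r \geq 2$ punctures whose hull is $M_d$, and suppose exactly $o$ of them are not good. Let $u_j \in U(P_j)$ satisfy $u_1 + \cdots + u_r = 0$, and assume that no non-empty proper subsum is zero. Then
\[
    d + 2 \leq o + \sum_{j=1}^r s(P_j).
\]
\end{proposition}
\begin{proof}
Enlarge each puncture that is not good to a good one. The total side length is now the right-hand side above. Apply Lemma~\ref{lem:merge} to the enlarged family. Since $\sum_{j \in J_i} u_j$ lies in $U(Q_i)$, Theorem~\ref{thm:direct} shows that it is zero for each $i$. Hence $p = 1$, and so $Q_1 = M_d$ has side length $d+1$. As the hull of the $P_j$ is $M_d$, one of them is a boundary puncture. Thus the strict inequality of Lemma~\ref{lem:merge} applies.
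\end{proof}

\begin{proposition}\label{prop:homog}
Let $m_1,\ldots,m_t \in M_d$ be $t \geq 2$ monomials without a common factor, and let $f = c_1m_1 + \cdots + c_tm_t \in V$. Assume that no non-empty subsum is zero. If $f \in U(P(g))$, then $\deg g \leq 2t-3$.
\end{proposition}
\begin{proof}
We may assume $g \neq 1$. Consider the relation $c_1m_1 + \cdots + c_tm_t - f = 0$ and the punctures $\{m_1\},\ldots,\{m_t\},P(g)$. If a non-empty proper subsum vanished, then so would its complement, and one of the two does not involve $f$. This is excluded, so Proposition~\ref{prop:relation} gives
\[
    d+2 \leq o + t + (d+1-\deg g).
\]
It remains to show $o \leq t-2$.

Each variable is absent from some $m_j$. By Lemma~\ref{lem:V}(3), each variable dividing $g$ is absent from at least two of the $m_j$. Hence at least two of the punctures $\{m_j\}$ are boundary punctures. This suffices if $P(g)$ is a boundary puncture. Otherwise, all three variables divide $g$, and then at least three of the $\{m_j\}$ are boundary punctures. Indeed, if there were only two, then all variables would be absent from both, contradicting $d \geq \deg g > 0$. Thus $o \leq (t-3)+1$ in this case.
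\end{proof}

For the standard weighting and real coefficients, the next statement is the theorem of Lebl and Peters \cite[Section~2]{LP}. We need it for arbitrary weights.

\begin{corollary}\label{cor:circuit}
Let $d \geq 1$, and let $m_1,\ldots,m_n \in M_d$ have no common factor. Suppose $c_1m_1 + \cdots + c_nm_n = 0$ in $V$, where all $c_j$ are nonzero and no non-empty proper subsum is zero. Then $d \leq 2n-5$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:V}(3), each variable is absent from at least two of the $m_j$. As above, at least three of the $\{m_j\}$ are then boundary punctures. Proposition~\ref{prop:relation} gives $d+2 \leq (n-3)+n$.
\end{proof}

\subsection{The order of a sum of products}

We return to the standard weighting.

\begin{theorem}\label{thm:main}
Let $F = \sum_{j=1}^t c_j X^{\alpha_j}(1+X)^{\beta_j} \in K[X]$, where $t \geq 2$ and no non-empty subsum is zero. Set $\alpha = \min_j \alpha_j$, $\beta = \min_j \beta_j$, and $\delta = \max_j(\alpha_j+\beta_j)$. Then
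\[
    (\ord_0 F - \alpha) + (\ord_{-1}F - \beta) + (\delta - \deg F) \leq 2t-3.
\]
\end{theorem}
\begin{proof}
The monomials $m_j = x^{\alpha_j-\alpha}\, y^{\delta-\alpha_j-\beta_j}\, z^{\beta_j-\beta}$ have degree $d = \delta-\alpha-\beta$ and no common factor. The element $f = \sum_j (-1)^{\beta_j-\beta}c_jm_j$ of $[S]_d$ corresponds to $F/(X^\alpha(1+X)^\beta)$. By Subsection~\ref{sub:line}, the three summands on the left-hand side are the multiplicities of $x$, $z$, and $y$ in $f$. Now apply Proposition~\ref{prop:homog}.
\end{proof}

The assumption on subsums holds if the summands are linearly independent. Without it, we obtain the following replacement for \cite[Theorem~2.1]{CGKPS}, which has $\binom{t+1-j}{2}$ in place of $\max\{0, 2(t-j)-1\}$.

\begin{corollary}\label{cor:val}
Let $F = \sum_{j=1}^t c_jX^{\alpha_j}(uX+v)^{\beta_j} \in K[X]$, where $uv \neq 0$ and $\alpha_1 \leq \cdots \leq \alpha_t$. If $F \neq 0$, then
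\[
    \ord_0 F \leq \max_{1 \leq j \leq t}\big(\alpha_j + \max\{0,\, 2(t-j)-1\}\big).
\]
\end{corollary}
\begin{proof}
Rescaling $X$ and the coefficients, we may assume $u=v=1$. Delete vanishing subsums until none is left. Let $j$ be the least remaining index, so that at most $t-j+1$ terms remain. If only one remains, then $\ord_0F = \alpha_j$. Otherwise, Theorem~\ref{thm:main} gives $\ord_0F \leq \alpha_j + 2(t-j+1)-3$, because its other two summands are nonnegative.
\end{proof}

Both results are optimal for every $t$.

\begin{example}
Let $t \geq 2$ and $k = 2t-3$. The Girard--Waring formula for $a^k-b^k$, with $a = 1+X$ and $b=1$, reads
\[
    (1+X)^k - 1 - \sum_{i=1}^{t-2} \frac{k}{k-i}\binom{k-i}{i}X^{k-2i}(1+X)^i = X^{k}.
\]
The $t$ summands on the left have distinct degrees, so they are linearly independent, and their least order at $0$ is zero. This is the family used in \cite[Section~2.3]{CGKPS} and, in other coordinates, in \cite{DKR}. The cancellation may also be distributed over all three points. For $t=3$, Cauchy's identity
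\begin{equation}\label{eq:cauchy}
    (1+X)^7 - X^7 - 1 = 7X(1+X)(1+X+X^2)^2
\end{equation}
gives equality in Theorem~\ref{thm:main}, with each summand equal to one.
\end{example}

\subsection{A linear gap theorem}

A gap theorem reduces the search for factors of a sparse polynomial to the same problem for polynomials of small degree. The degrees in \cite[Section~3.1]{CGKPS} are quadratic in the number of terms. Merging punctures makes them linear. We write $\mult_L G$ for the multiplicity of $L$ as a factor of $G$.

\begin{corollary}\label{cor:gap}
Let $0 \neq G \in K[X,Y]$. There is a partition of the terms of $G$, depending only on their exponents, such that the resulting decomposition $G = G_1+\cdots+G_p$ has the following properties.
\begin{enumerate}
    \item If $G_i$ has $t_i$ terms, then it is a monomial times a polynomial of total degree less than $2t_i$.
    \item For every $L = aX+bY+c$ with $abc \neq 0$, we have $\mult_L G = \min_i \mult_L G_i$.
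\end{enumerate}
\end{corollary}
\begin{proof}
Homogenise $G$ to a form of degree $d$ in $x,y,z$, and keep the same name for it. Place each of its monomials in a good puncture of side length at most two, and apply Lemma~\ref{lem:merge}. Let $G_i$ be the sum of the terms indexed by $J_i$. Its monomials lie in $Q_i$, and $s(Q_i) \leq 2t_i$. This proves (1).

Rescaling the variables does not change the exponents, so for (2) we may assume $L = x+y+z$. Let $\theta = x\,\partial/\partial x$. If $L$ divides a nonzero form, then $\theta$ lowers the multiplicity of $L$ by exactly one. Hence $L^\mu$ divides a form $H$ if and only if $\theta^kH = 0$ in $S$ for $0 \leq k<\mu$. Since $\theta$ multiplies each monomial by a scalar, $\theta^kG_i$ lies in $U(Q_i)$. By Theorem~\ref{thm:direct}, we have $\theta^kG = 0$ in $S$ if and only if $\theta^kG_i = 0$ in $S$ for all $i$.
\end{proof}

\begin{remark}
If $G$ has $t$ terms, then the partition can be found with a number of operations on the exponents that is polynomial in $t$. Indeed, there are fewer than $t$ merging steps, and at each step there are at most $t^3$ hulls of subfamilies to test.
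\end{remark}

\section{Non-real roots}\label{sec:nonreal}

In this section $K = \RR$, the weighting is standard, and $\zeta$ is a complex number with $\im \zeta<0$. We again enclose the terms in even punctures. We then show that the derivatives at $\zeta$ provide all linear functionals on the span of these punctures. The count of signs used for this is related to the arguments in \cite{DKR, LP} and to the discrete index theorem in \cite{GGT}.

\subsection{A winding number}

Let $\Lambda$ be the set of Laurent monomials of degree $d$ in $x,y,z$. For a Laurent monomial $g$ of degree at most $d$, the puncture $P(g) \subset \Lambda$ consists of the products of $g$ with the ordinary monomials of degree $d - \deg g$. Its side length is defined as before. Two elements of $\Lambda$ are \emph{adjacent} if their quotient is a ratio of two distinct variables. A \emph{triad} is a subset $\{nx,ny,nz\}$ of $\Lambda$, and a \emph{cotriad} is a subset $\{n/x,n/y,n/z\}$. Each adjacent pair lies in exactly one triad and exactly one cotriad.

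View $m \in \Lambda$ as the rational function $m(X,1,-1-X)$. Fix $\lambda_0,\ldots,\lambda_r \in \CC$ with $\lambda_r \neq 0$, and set
\begin{equation}\label{eq:Phi}
    \Psi(m) = \sum_{i=0}^r\lambda_i\, m^{(i)}(\zeta), \qquad \Phi(m) = \re \Psi(m).
\end{equation}
The three values of $\Phi$ on any triad add up to zero. A \emph{signing} is a function $\sigma \colon \Lambda \to \{\pm1\}$ that agrees with the sign of $\Phi$ wherever $\Phi \neq 0$. For $N > 0$, let $T_N = P((xyz)^{-N})$. Its boundary is a cycle of $3\ell$ adjacent pairs, where $\ell = d+3N$.

\begin{lemma}\label{lem:wind}
The following statements hold.
\begin{enumerate}
    \item There are only finitely many adjacent pairs on which $\Phi$ vanishes identically.
    \item If $N$ is large, then every signing changes sign exactly $2\ell + 2r$ or $2\ell-2r$ times along the boundary of $T_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
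Let $m = x^ay^bz^c$. By the Leibniz rule, $\Psi(m) = m(\zeta)H(a,c)$, where $H$ is a polynomial of degree $r$ with leading form $\lambda_r\omega^r$, and
\[
    \omega = \frac{a}{\zeta}+\frac{c}{1+\zeta}.
\]
As $(1+\zeta)/\zeta$ is not real, $(a,c) \mapsto \omega$ is an $\RR$-linear isomorphism $\RR^2 \to \CC$. Hence $H/(\lambda_r\omega^r) \to 1$ as $m \to \infty$, and the ratio of the values of $H$ on an adjacent pair tends to $1$.

Evaluate $y/x$, $z/y$, and $x/z$ at $X = \zeta$. Since $x+y+z=0$, the numbers $y\bar x$, $z\bar y$, and $x\bar z$ have the same imaginary part, namely $-\im\zeta>0$. Thus the three ratios have arguments in $(0,\pi)$. Their product is $1$, so these arguments add up to $2\pi$. In particular, far from the origin the values of $\Psi$ on an adjacent pair are nonzero and have a non-real ratio. They cannot both be purely imaginary, which proves (1).

Traverse the boundary of $T_N$ by multiplying $\ell$ times by $y/x$, then $\ell$ times by $z/y$, and then $\ell$ times by $x/z$. If $N$ is large, then each step increases the argument of $\Psi$ by an amount in $(0,\pi)$. The factor $m(\zeta)$ contributes $2\pi\ell$ to the total increase. The factor $H$ contributes $\pm2\pi r$, because $\omega$ goes around the origin once. Hence the argument of $\Psi$ passes through $\frac{\pi}{2}+\pi\ZZ$ exactly $2\ell\pm2r$ times. Each passage occurs either strictly within a step or at a zero of $\Phi$ whose two neighbours on the cycle have opposite signs. In both cases it accounts for exactly one sign change of $\sigma$, and there are no other sign changes.
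\end{proof}

\subsection{Null punctures}

Call a puncture \emph{null} if $\Phi$ vanishes on it. By Lemma~\ref{lem:wind}(1), there are only finitely many null punctures of side length at least two. Thus every zero of $\Phi$ lies in a maximal null puncture.

\begin{proposition}\label{prop:null}
The sum of $\lfloor s(Z)/2\rfloor$ over all maximal null punctures $Z$ is at most $r$.
\end{proposition}
\begin{proof}
We proceed in three steps.

\emph{Step 1: The neighbours of a null puncture.} Let $Z = P(g)$ be a maximal null puncture of side length $k$. The set $P(g/x)\setminus Z$ is a line of $k+1$ monomials. Any two consecutive ones form a triad with an element of $Z$, so their values under $\Phi$ are opposite. These values are nonzero, since otherwise $P(g/x)$ would be null. The same holds for $y$ and $z$. Every monomial outside $Z$ that is adjacent to an element of $Z$ lies on one of these three lines. Hence the maximal null punctures are the connected components of the zero set of $\Phi$.

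\emph{Step 2: A signing.} For $Z = P(g)$ as above, choose $\varepsilon_Z = \pm1$ and set $\sigma(gx^ay^bz^c) = (-1)^a\varepsilon_Z$ on $Z$. This defines a signing, and it is not constant on any triad. Indeed, if $\Phi$ has at most one zero on a triad, then it takes both signs there. Otherwise the whole triad lies in one puncture $Z$, and then $\sigma(nx) = -\sigma(ny)$.

For $0 \leq i \leq k-2$, consider the cotriad defined by $n = gy^{i+1}z^{k-1-i}$. Its elements $n/y$ and $n/z$ lie in $Z$ and have sign $\varepsilon_Z$. The elements $n/x$ are $k-1$ consecutive monomials of $P(g/x)\setminus Z$, so their signs alternate. We choose $\varepsilon_Z$ such that $\sigma$ is constant on at least $\lceil (k-1)/2\rceil = \lfloor k/2\rfloor$ of these cotriads. Different punctures $Z$ give different cotriads. Take $N$ so large that Lemma~\ref{lem:wind}(2) applies and $T_N$ contains all these cotriads. Let $\kappa$ be the number of cotriads in $T_N$ on which $\sigma$ is constant. Then $\kappa \geq \sum_Z\lfloor s(Z)/2\rfloor$.

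\emph{Step 3: A double count.} We count the adjacent pairs in $T_N$ whose two signs are equal. A triad or cotriad contains three such pairs if $\sigma$ is constant on it, and exactly one otherwise. Every adjacent pair in $T_N$ lies in one of the $\binom{\ell+1}{2}$ triads contained in $T_N$. It also lies in one of the $\binom{\ell}{2}$ cotriads contained in $T_N$, unless it belongs to the boundary cycle. By Lemma~\ref{lem:wind}(2), the boundary cycle has $3\ell-(2\ell\pm2r)$ pairs with equal signs. Therefore
\[
    \binom{\ell+1}{2} = \binom{\ell}{2}+2\kappa+\ell\mp2r.
\]
This gives $\kappa = \pm r$, and so $\kappa = r$.
\end{proof}

\subsection{The multiplicity bound}

\begin{theorem}\label{thm:nonreal}
Let $F = \sum_{j=1}^tc_jX^{\alpha_j}(1+X)^{\beta_j}$ be a nonzero polynomial with all $c_j \in \RR$. Then every non-real root of $F$ has multiplicity at most $t-1$.
\end{theorem}
\begin{proof}
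Since $F$ is real, it suffices to consider a root $\zeta$ with $\im\zeta<0$. Write $F$ as an element $f = \sum_j \pm c_jm_j$ of $[S]_d$. Multiplying by $(xyz)^{2t}$ does not change the multiplicity at $\zeta$, so we may assume that all exponents in all $m_j$ are at least $2t$. Apply Lemma~\ref{lem:merge} to the punctures $P(m_j/z)$, which have side length two. We get a spread out family of good punctures $Q_1,\ldots,Q_p$ of total side length at most $2t$. Each $Q_i$ contains some $m_j$ and has side length at most $2t$, so it is floating. Hence its side length is even. Write $\sum_is(Q_i) = 2\mu$, where $\mu \leq t$, and set $W = U(Q_1)+\cdots+U(Q_p)$. Then $f \in W$ and $\dim W \leq 2\mu$.

Consider the $\RR$-linear map
\[
    \CC^\mu \longrightarrow W^*, \qquad (\lambda_0,\ldots,\lambda_{\mu-1}) \longmapsto \Big(h \mapsto \re\sum_{i<\mu}\lambda_i\, h^{(i)}(\zeta)\Big).
\]
Suppose its kernel contains a nonzero vector. This vector defines a function $\Phi$ as in \eqref{eq:Phi} with $r \leq \mu-1$, and each $Q_i$ is null for $\Phi$. Thus each $Q_i$ lies in a maximal null puncture $Z$. The side lengths of the $Q_i$ inside $Z$ are even, and they add up to at most $s(Z)$ because the family is spread out. Proposition~\ref{prop:null} now gives
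\[
    \mu \leq \sum_Z\lfloor s(Z)/2\rfloor \leq \mu-1,
\]
a contradiction.

Hence the map is injective, and so it is surjective because $\dim W^* \leq 2\mu$. If $\zeta$ had multiplicity at least $\mu$, then every linear functional on $W$ would vanish at $f \neq 0$. Thus its multiplicity is at most $\mu-1 \leq t-1$.
\end{proof}

The bound is attained by $(1+X^2)^{t-1}$, and also by \eqref{eq:cauchy}. Combining it with known results, we get a linear bound at all points of a real line off the coordinate axes.

\begin{corollary}
Let $G \in \RR[X,Y]$ have $t$ terms, and let $L$ be a line defined over $\RR$ on which $G$ does not vanish identically. Then the intersection multiplicity of $L$ and the curve $G=0$ at any point of $(\CC^*)^2$ is at most $2t-2$. At a non-real point it is at most $t-1$.
\end{corollary}
\begin{proof}
If $L$ is parallel to an axis or contains the origin, then the restriction of $G$ has at most $t$ terms, and Haj\'os's lemma applies. Otherwise, a real rescaling brings the restriction into the form \eqref{eq:F}. Theorem~\ref{thm:nonreal} covers the non-real points. For the real points we use \cite{Av}, where it is shown that such a polynomial has at most $2t-2$ roots, counted with multiplicity, in each component of $\RR \setminus \{-1, 0\}$.
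\end{proof}

\section{Sparse multiples of Harnack curves}\label{sec:harnack}

Only the positivity of the weights was used in Section~\ref{sec:paths}. We now exploit this freedom to pass from a line to curves of higher degree.

Fix $D \geq 1$, set $X = (x/z)^D$ and $Y = (y/z)^D$, and let $R = \CC[X^{\pm1},Y^{\pm1}]$. Let $L_0$ and $L_{-1}$ be the vector spaces spanned by the Laurent monomials in $x,y,z$ of degree $0$ and $-1$, respectively. Both are free $R$-modules of rank $D^2$. Choose positive weights for all Laurent monomials $n$ of degree $-1$ that are unchanged when $n$ is multiplied by $X$ or $Y$. Then \eqref{eq:rho} defines an $R$-linear map $\rho \colon L_{-1} \to L_0$. It is the Kasteleyn operator of a periodic dimer model on the honeycomb graph, and $\det\rho = 0$ is its \emph{spectral curve}. Kenyon and Okounkov \cite{KO} proved that every Harnack curve with Newton polygon
\[
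    \Delta_D = \operatorname{conv}\{(0,0),(D,0),(0,D)\}
\]
is such a spectral curve, after rescaling $X$ and $Y$. This is the only property of Harnack curves that we use.

\begin{theorem}\label{thm:harnack}
Let $H$ be an irreducible polynomial with Newton polygon $\Delta_D$ that defines a Harnack curve. Let $G \in \CC[X,Y]$ be a nonzero multiple of $H$ with $n$ terms and total degree $e$. Assume that neither $X$ nor $Y$ divides $G$, and that $H$ divides no non-empty proper subsum of the terms of $G$. Then
\[
    De \leq 2n-5.
\]
\end{theorem}
\begin{proof}
The statement is invariant under rescaling, so we may assume that $H$ equals $\det\rho$ up to a unit of $R$. Regard $R$ as the submodule of $L_0$ generated by the monomial $1$.

We first claim that $G' \in R$ lies in the image of $\rho$ if and only if $H$ divides $G'$. One direction follows from $\rho\circ\adj\rho = \det\rho$. Conversely, suppose $G' = \rho(v)$ and $H \nmid G'$. Then $G'\cdot(\adj\rho)(1) = (\det\rho)\, v$. As $H$ is prime, we get $(\adj\rho)(1) = (\det \rho)\, v'$ for some $v' \in L_{-1}$. Applying $\rho$ gives $1 = \rho(v')$. After multiplying by a large power of $xyz$, this says that a monomial is zero in a space $V$, contrary to Lemma~\ref{lem:V}(1). The claim follows.

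Set $d = De$. Multiplication by $z^d$ transports the weights to $M_{d-1}$ and turns the term $X^aY^b$ of $G$ into $x^{Da}y^{Db}z^{D(e-a-b)} \in M_d$. These $n$ monomials have no common factor. By the claim, $z^dG$ is a finite combination of relations $\rho(u)$, where the $u$ are Laurent monomials of degree $d-1$.

All $u$ that occur are ordinary monomials. To see this, consider those with the least exponent of $x$, and among them the monomial $u$ with the least exponent of $y$. Then $uz$ appears in only one of the occurring relations, so it is a monomial of $z^dG$. Hence the least exponent of $x$ is nonnegative. The same argument applies to $y$ and $z$.

It follows that $z^dG = 0$ in $V$. A vanishing proper subsum in $V$ would, by the claim, give a proper subsum of $G$ that is divisible by $H$. Thus Corollary~\ref{cor:circuit} applies.
\end{proof}

\begin{remark}
The closure of the curve in the projective plane avoids the three coordinate points. Hence the monomials of $G$ define a morphism of degree $De$ on it, and $De$ is the height of the vanishing sum $G$. The estimate of \cite{BM, Vo} for this height is $\binom{n-1}{2}\chi$. For a smooth curve that is transversal to the coordinate lines, we have $\chi = D^2$. Theorem~\ref{thm:harnack} removes this factor and makes the dependence on $n$ linear.
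\end{remark}

\section{Remaining questions}\label{sec:open}

Theorem~\ref{thm:main} holds for arbitrary coefficients, because it reduces to the nonvanishing of an integer determinant. In contrast, the proof of Theorem~\ref{thm:nonreal} uses that $F$ is real. For complex coefficients we have no improvement of the quadratic bounds in \cite{CGKPS, KS} at non-real roots.

\begin{question}
Is the multiplicity of a non-real root of a nonzero sum \eqref{eq:F} with complex coefficients bounded by a linear function of $t$?
\end{question}

Our arguments also depend on a planar graph with positive weights, and we do not know a substitute for it on other curves. The first case of interest is that of the multilinear factors studied in \cite{CGKPS}.

\begin{question}
Does Corollary~\ref{cor:gap} remain true for the factors $1+X+Y+\lambda XY$, where $\lambda \in \CC \setminus \{0,1\}$, if $2t_i$ is replaced by a larger constant multiple of $t_i$?
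\end{question}

Finally, the identity $(1+X)^{p^k}-1 = X^{p^k}$ shows that Theorem~\ref{thm:main} fails in characteristic $p$. It would be interesting to decide whether a linear bound survives when $p$ exceeds all the degrees $\alpha_j+\beta_j$. Our proof does not show this, since $p$ may still divide the number of tilings.

\end{document}
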